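# An explicit corrector for long-range scattering of the three-dimensional NLS with a critical homogeneous nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masaki, Miyazaki and Uriya solved the final state problem for $i\partial_tu+\Delta u=F(u)$ on $\mathbb R^3$, with $F$ homogeneous of degree $5/3$, by expanding $F$ in a Fourier series and estimating an oscillatory integral for each mode. We give a short proof that uses neither step. One ordinary differential equation on the circle yields an explicit approximate solution, and its error is bounded pointwise by the chain rule. The argument also removes the summability hypothesis on the Fourier coefficients and improves the convergence rate from $t^{-b}$, $b<5/6$, to $t^{-1}\log^2t$.

## 1. Introduction

Write $L=i\partial_t+\Delta$ and $U(t)=e^{it\Delta}$ on $\mathbb R^3$. We study

$$
Lu=F(u),\qquad F(re^{i\alpha})=r^{5/3}g(\alpha), \tag{1}
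$$

where $g$ is $2\pi$-periodic. A solution is a function in $C(I;L^2)$ that satisfies (1) in distributions. Put $g_n=\frac1{2\pi}\int_0^{2\pi}g(\alpha)e^{-in\alpha}\,d\alpha$.

For a final state $u_+$, with unitary Fourier transform $\widehat{u_+}$, set $a=i^{-3/2}\widehat{u_+}$ and $\mu=g_1/2$. The asymptotic profile is

$$
u_p(t,x)=(2t)^{-3/2}e^{i|x|^2/4t}\,w\Big(t,\frac x{2t}\Big),\qquad w(t,y)=a(y)\,e^{-i\mu|a(y)|^{2/3}\log t}.
$$

### Known results

For gauge-invariant nonlinearities, solutions with such asymptotics were constructed by Ozawa [10] and by Ginibre and Ozawa [1]. Shen and Wu [11] recently removed the smallness assumption in that case, with rate $t^{-s/2}\log^2t$ for $a\in H^s(\mathbb R^3)$, $3/2<s\le2$.

General homogeneous nonlinearities were treated by Masaki and Miyazaki [6] in dimensions one and two. The three-dimensional result is the following.

**Theorem A** (Masaki–Miyazaki–Uriya [7, Theorem 1.2]). *Assume $g_0=0$, $g_1\in\mathbb R$ and $\sum|n|^{1+\eta}|g_n|<\infty$ for some $\eta>0$. Let $3/2<\delta<\min(5/3,\,3/2+2\eta)$. There is $\varepsilon_0=\varepsilon_0(\|g\|_{\rm Lip})>0$ with the following property. If $\langle x\rangle^2u_+\in L^2$, $u_+\in\dot H^{-\delta}$ and $\|\widehat{u_+}\|_\infty<\varepsilon_0$, then (1) has a solution on some $[T,\infty)$ with $\|u(t)-u_p(t)\|_2=O(t^{-b})$ for every $b<\delta/2$. It is the only solution satisfying this bound for some $b>3/4$.*

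We have corrected two misprints in the arXiv text of [7]. That text prints $H^{-\delta}$, although its proof uses the $\dot H^{-\delta}$ norm. It also prints $\mu=g_1$, which is the constant for $i\partial_t+\frac12\Delta$. Section 5.3 shows that the statement is false unless both corrections are made.

Kawamoto and Miyazaki [4] (see also [8]) lowered the weight $\langle x\rangle^2$ to $\langle x\rangle^\delta$. They use the same method and obtain the same rate under the same summability hypothesis.

### The result

Let $\|v\|_{S(t)}=\|v\|_{L^\infty(t,\infty;L^2)}+\|v\|_{L^2(t,\infty;L^6)}$.

**Theorem 1.** *Let $g$ be Lipschitz, with $g_0=0$ and $g_1\in\mathbb R$. There is $\varepsilon_0=\varepsilon_0(\|g\|_{\rm Lip})\in(0,1]$ such that, if*

$$
a\in H^2,\qquad a(0)=0,\qquad \|a\|_\infty\le\varepsilon_0,
$$

*then (1) has a solution $u$ on some $[T,\infty)$ with*

$$
\|u-u_p\|_{S(t)}\le C\,t^{-1}\log^2t\qquad(t\ge T). \tag{2}
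$$

*If $\tilde u$ is a solution on $[\tilde T,\infty)$ and $\|\tilde u(t)-u_p(t)\|_2=O(t^{-b})$ for some $b>3/4$, then $\tilde u=u$ wherever both are defined.*

Theorem 1 contains Theorem A. The summability hypothesis makes $g$ Lipschitz, and $\langle x\rangle^2u_+\in L^2$ means $a\in H^2$. Since $a$ is continuous and $\delta>3/2$, the condition $|y|^{-\delta}a\in L^2$ forces $a(0)=0$. Finally, $\delta/2<1$.

Theorem 1 also covers new nonlinearities, such as $F(u)=|\operatorname{Re}u|\,|u|^{-1/3}u$, for which $g$ is not $C^1$. Section 5 extends it to the data of [4] and recovers the second theorem of [7].

### What is simpler, and what is borrowed

The proofs in [7, 4] build on [2]. They expand $F$ in modes and split each mode with a regularizing operator that depends on the time and on the mode. They then integrate by parts in time through a factorization of $U(t)$. The resulting terms are summed using fractional chain rules whose constants are tracked in the mode.

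We replace all of this by the ansatz (6) and one pointwise computation. The proof of Theorem 1 is Sections 2–4. It uses no Fourier series, frequency decomposition, oscillatory integral or fractional derivative.

Adding a corrector is an idea of Moriyama, Tonegawa and Tsutsumi [9] and of Shimomura and Tonegawa [12], who used it for finitely many monomials in dimensions one and two. A series version of the large-$|x|$ form of our corrector appears in [7, Remark 1.6], as a consequence of the analysis there and under extra hypotheses. Lemma 2 is of a type studied by Kałamajska and Peszek [3]; Shen and Wu [11, Lemma 2.1] proved it and used it for the gauge-invariant equation. The contraction argument is essentially that of [7]. The new step is Proposition 3, which treats the whole nonlinearity at once. All of these steps are proved below.

### Standard tools

We use the embeddings $H^2\subset L^\infty\cap W^{1,4}\cap C^{1/2}$ and Hardy's inequality $\||y|^{-1}f\|_2\le2\|\nabla f\|_2$.

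As in [7], we also use the Strichartz estimates of Keel and Tao [5]. Put $\mathcal If(t)=i\int_t^\infty U(t-s)f(s)\,ds$. Then $\|U(\cdot)\phi\|_{L^2(\mathbb R;L^6)}\lesssim\|\phi\|_2$, and

$$
\|\mathcal I(f_1+f_2)\|_{S(t)}\lesssim\|f_1\|_{L^1(t,\infty;L^2)}+\|f_2\|_{L^2(t,\infty;L^{6/5})}. \tag{3}
$$

When the right side is finite, $\mathcal I(f_1+f_2)$ is the unique $v\in C([t,\infty);L^2)$ that solves $Lv=f_1+f_2$ and tends to $0$ in $L^2$ at infinity.

Throughout, $t\ge e$ and $\ell=\log t$.

## 2. One inequality

Differentiating a function of degree $5/3$ twice produces the singular factor $|a|^{-1/3}$. One integration by parts controls it. We read $|a|^{-1/3}|\nabla a|^2$ as $0$ where $a=0$.

**Lemma 2.** *If $a\in H^2$ and $|a|\le1$, then $\big\||a|^{-1/3}|\nabla a|^2\big\|_2\lesssim\|\nabla^2a\|_2$.*

*Proof.* Let $f$ be $\operatorname{Re}a$ or $\operatorname{Im}a$, and write $f'=\partial_jf$, $f''=\partial_j^2f$. For smooth $K:\mathbb R\to\mathbb R$,

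$$
\int K'(f)\,(f')^4=-3\int K(f)\,(f')^2f''\le3\|K(f)\|_\infty\|f'\|_4^2\|f''\|_2 .
$$

The identity holds for test functions, and hence on $H^2$ by density.

Taking $K(s)=s$ gives $\|f'\|_4^2\le3\|f''\|_2$. Next take $K(s)=\int_0^s(\tau^2+\epsilon)^{-1/3}d\tau$, so that $|K|\le3$ on $[-1,1]$. Then

$$
\int(|a|^2+\epsilon)^{-1/3}(f')^4\le\int(f^2+\epsilon)^{-1/3}(f')^4\le27\|f''\|_2^2 .
$$

Sum over $j$ and over both choices of $f$, and let $\epsilon\to0$. ∎

## 3. The approximate solution

Put $\nu(\alpha)=g(\alpha)-g_1e^{i\alpha}$ and

$$
h(\alpha)=i\int_0^\alpha\big(1-e^{i(\alpha-\beta)}\big)\nu(\beta)\,d\beta. \tag{4}
$$

Both $\nu$ and $e^{-i\beta}\nu$ have mean zero, so $h$ is $2\pi$-periodic. Moreover $h'(\alpha)=\int_0^\alpha e^{i(\alpha-\beta)}\nu(\beta)\,d\beta$. Hence $h\in C^2$ and

$$
h''-ih'=\nu. \tag{5}
$$

Define $G(re^{i\alpha})=r^{5/3}h(\alpha)$. The corrector is

$$
V(t,x)=\frac{t}{1+|x|^2/4t}\;G\big(u_p(t,x)\big). \tag{6}
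$$

Let $R=L(u_p+V)-F(u_p)$ be the error, and let $m(t,y)=(1+t|y|^2)^{-1}$.

**Proposition 3.** *Let $a\in H^2$ and $|a|\le1$. With a constant depending only on $g$,*

$$
\|R(t)\|_2\lesssim\ell^2\Big(t^{-1}\big\|m|a|^{5/3}\big\|_2+t^{-2}\|\nabla^2a\|_2\Big). \tag{7}
$$

*If also $a(0)=0$, then, with constants depending on $g$ and $a$,*

$$
\|R(t)\|_2\lesssim t^{-2}\ell^2,\qquad\|V\|_{S(t)}\lesssim t^{-1}. \tag{8}
$$

*Proof.* **Step 1: separating the phase.** For a function $Q(t,y,\theta)$, put

$$
[Q](t,x)=(2t)^{-3/2}\,Q\Big(t,\frac x{2t},\frac{|x|^2}{4t}\Big).
$$

If $|Q|\le q(t,y)$, then

$$
\|[Q]\|_2\le\|q\|_2,\qquad\|[Q]\|_6\le(2t)^{-1}\|q\|_6. \tag{9}
$$

Inside brackets, $\nabla$ and $\Delta$ act on $y$. The chain rule gives

$$
\partial_t[Q]=\Big[Q_t-\tfrac1t\big(y\cdot\nabla+\tfrac32\big)Q-|y|^2Q_\theta\Big],\qquad\nabla_x[Q]=\Big[\tfrac1{2t}\nabla Q+yQ_\theta\Big].
$$

With $P=\partial_\theta-i$, it follows that

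$$
L[Q]=\Big[\,|y|^2\partial_\theta PQ+\tfrac1t\big(y\cdot\nabla+\tfrac32\big)PQ+iQ_t+\tfrac1{4t^2}\Delta Q\,\Big]. \tag{10}
$$

Step 4 justifies (10) for the function $Q$ that we use.

**Step 2: the cancellation.** Let $Z=e^{i\theta}w(t,y)$, $W=G(Z)$ and $N=F(Z)-g_1|Z|^{2/3}Z$. By homogeneity,

$$
u_p+V=\big[Z+\tfrac12mW\big],\qquad F(u_p)=\big[\tfrac1{2t}F(Z)\big].
$$

Since $g_1$ is real, $|Z|=|a|$. The definitions and (5) give

$$
PZ=0,\qquad iZ_t=\frac{g_1}{2t}|Z|^{2/3}Z,\qquad\partial_\theta PW=N,\qquad|y|^2m=\frac{1-m}t.
$$

Insert these in (10) with $Q=Z+\frac12mW$. The term $F(Z)/2t$ cancels, and $R=[E]$, where

$$
E=-\frac{mN}{2t}+\frac i2\,\partial_t(mW)+\frac1{2t}\Big(y\cdot\nabla+\frac32\Big)(mPW)+\frac1{4t^2}\Delta\Big(Z+\frac{mW}2\Big). \tag{11}
$$

**Step 3: pointwise bounds.** We have $Z=e^{i\theta}a+\Phi_0(a)$ and $W=\Phi_1(a)$, where, for $z=re^{i\alpha}$,

$$
\Phi_0=re^{i(\alpha+\theta)}\big(e^{-i\mu\ell r^{2/3}}-1\big),\qquad\Phi_1=r^{5/3}h\big(\alpha+\theta-\mu\ell r^{2/3}\big).
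$$

Let $\Phi$ be either function, and let $0<r\le1$. Applying at most two of the operators $r\partial_r,\partial_\alpha,\partial_\theta$ to $\Phi$ gives $O(\ell^2r^{5/3})$. For $\Phi_0$ this uses $|e^{is}-1|\le|s|$. Thus

$$
|\partial_\theta^kD_z^j\Phi|\lesssim\ell^2|z|^{5/3-j}\quad(j+k\le2),\qquad\text{and also}\quad t|\partial_t\Phi|\lesssim|z|^{5/3}. \tag{12}
$$

By the chain rule, uniformly in $\theta$,

$$
\begin{aligned}
|N|+|W|+|PW|+t|W_t|&\lesssim\ell^2|a|^{5/3},\\
|\nabla W|+|\nabla PW|&\lesssim\ell^2|\nabla a|,\\
|\Delta Z|+|\Delta W|&\lesssim\ell^2\big(|\Delta a|+|a|^{-1/3}|\nabla a|^2\big).
\end{aligned}
$$

The weight satisfies

$$
t|m_t|+|y||\nabla m|+t^{-1}|\Delta m|\lesssim m\le\min\big(1,\,t^{-1}|y|^{-2}\big).
$$

Substituting these bounds in (11) gives

$$
|E|\lesssim\frac{\ell^2}t\,m|a|^{5/3}+\frac{\ell^2}{t^2}\Big(\frac{|\nabla a|}{|y|}+|\Delta a|+|a|^{-1/3}|\nabla a|^2\Big).
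$$

Now (7) follows from (9), Hardy's inequality and Lemma 2.

**Step 4: the zeros of $a$.** Multiply $\Phi_0$ and $\Phi_1$ by $\chi(|z|/\epsilon)$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. The new functions are $C^2$ and satisfy (12) uniformly in $\epsilon$. For the corresponding $Q$, identity (10) holds in distributions, by approximating $a$ in $H^2$ with smooth functions.

Let $\epsilon\to0$. Each term on the right of (10) converges pointwise to the expression used above, with all derivatives of $\Phi(a)$ read as $0$ on $\{a=0\}$. On compact sets these terms are dominated by a multiple of $1+|\nabla a|+|\Delta a|+|a|^{-1/3}|\nabla a|^2$, which is locally integrable by Lemma 2. So (10) passes to the limit.

**Step 5: the case $a(0)=0$.** Now $|a(y)|\lesssim|y|^{1/2}$. Hence $|y|^{-2}|a|^{5/3}$ is $O(|y|^{-7/6})$ on the unit ball and at most $|a|$ outside it. It therefore lies in $L^2$, and

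$$
\big\|m|a|^{5/3}\big\|_2\le t^{-1}\big\||y|^{-2}|a|^{5/3}\big\|_2\lesssim t^{-1},\qquad\big\|m|a|^{5/3}\big\|_6\lesssim\big\|m|y|^{1/2}\big\|_6=Ct^{-1/2}.
$$

The first bound and (7) give the estimate for $R$. By (9), $\|V(t)\|_2\lesssim t^{-1}$ and $\|V(t)\|_6\lesssim t^{-3/2}$. This proves (8). ∎

## 4. Proof of Theorem 1

Let $\sigma$ be a positive function on $[T,\infty)$ such that $t^{3/4}\sigma(t)$ is nonincreasing. Consider the complete metric space

$$
X=\{u\in C([T,\infty);L^2):\|u(t)-u_p(t)\|_2\le\sigma(t)\ \text{for all }t\},\qquad d(u_1,u_2)=\sup_{t\ge T}\frac{\|u_1(t)-u_2(t)\|_2}{\sigma(t)}.
$$

**Lemma 4.** *There is $\varepsilon_0=\varepsilon_0(\|g\|_{\rm Lip})\in(0,1]$ such that, if $\|a\|_\infty\le\varepsilon_0$ and $T^{3/4}\sigma(T)\le\varepsilon_0$, then*

$$
\big\|\mathcal I\big(F(u_1)-F(u_2)\big)\big\|_{S(t)}\le\tfrac12\,\sigma(t)\,d(u_1,u_2)\qquad(u_1,u_2\in X,\ t\ge T).
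$$

*Proof.* Let $\Lambda=\|g\|_{\rm Lip}$ and $d=d(u_1,u_2)$. Since $g$ has mean zero, $|g|\le\pi\Lambda$. Polar coordinates give $|DF(z)|\le C\Lambda|z|^{2/3}$ almost everywhere, and so

$$
|F(z_1)-F(z_2)|\le C\Lambda(|z_1|+|z_2|)^{2/3}|z_1-z_2|. \tag{13}
$$

Write $F(u_1)-F(u_2)=f_1+f_2$, where $f_1$ is the restriction to the set $\{|u_1-u_p|+|u_2-u_p|\le|u_p|\}$. We have $|u_p(s)|\le\varepsilon_0s^{-3/2}$ and $\sigma(s)\le\varepsilon_0s^{-3/4}$. By (13) and Hölder's inequality,

$$
\|f_1(s)\|_2\le C\Lambda\varepsilon_0^{2/3}s^{-1}\sigma(s)\,d,\qquad\|f_2(s)\|_{6/5}\le C\Lambda\sigma(s)^{5/3}d\le C\Lambda\varepsilon_0^{2/3}s^{-1/2}\sigma(s)\,d.
$$

For $s\ge t$ we have $\sigma(s)\le(t/s)^{3/4}\sigma(t)$. The right side of (3) is therefore at most $C\Lambda\varepsilon_0^{2/3}\sigma(t)\,d$, with an absolute constant $C$. Choose $\varepsilon_0$ small. ∎

**Existence.** The functions $u_p$ and $V$ are continuous in time with values in $L^2$. By (8) and (3), there is $M>0$ such that

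$$
\|V-\mathcal IR\|_{S(t)}\le\tfrac12\sigma(t),\qquad\sigma(t)=Mt^{-1}\log^2t.
$$

Take $T$ so large that Lemma 4 applies, and define

$$
\Psi(u)=u_p+V-\mathcal IR+\mathcal I\big(F(u)-F(u_p)\big).
$$

Lemma 4 gives $\|\Psi(u)-u_p\|_{S(t)}\le\sigma(t)$ for $u\in X$, and shows that $\Psi$ is a contraction of $X$. Its fixed point satisfies (2), and

$$
Lu=L(u_p+V)-R+F(u)-F(u_p)=F(u).
$$

**Uniqueness.** We may assume $3/4<b<1$. For large $M'$ and $T'$, both $u$ and $\tilde u$ lie in the space $X$ defined on $[T',\infty)$ by $\sigma=M't^{-b}$, and Lemma 4 applies. Since $u-\tilde u$ tends to $0$ in $L^2$,

$$
u-\tilde u=\mathcal I\big(F(u)-F(\tilde u)\big).
$$

Hence $d(u,\tilde u)\le\frac12d(u,\tilde u)$, and $u=\tilde u$ on $[T',\infty)$.

On $[\max(T,\tilde T),T']$ both solutions are bounded in $L^2$. The same formula, with (3), (13) and Hölder's inequality, gives

$$
\|(u-\tilde u)(t)\|_2^2\lesssim\int_t^{T'}\|F(u)-F(\tilde u)\|_{6/5}^2\,ds\lesssim\int_t^{T'}\|u-\tilde u\|_2^2\,ds.
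$$

By Gronwall's lemma, $u=\tilde u$ there too. This proves Theorem 1, and with it Theorem A. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### 5.1. Rougher data

The next statement contains the three-dimensional, potential-free case of [4, Theorem 1.3 of their introduction, that is, their main theorem]. It follows by heat regularization, which is used for the same purpose in [11].

**Corollary 5.** *Let $3/2<\delta<2$. Theorem 1 holds with $H^\delta$ in place of $H^2$, and with $t^{-\delta/2}\log^2t$ in (2).*

*Proof.* Put $a^t=e^{\Delta/t}a$. Then $|a^t|\le1$, and Plancherel's theorem gives

$$
\|a^t-a\|_2+t^{-1/2}\|\nabla(a^t-a)\|_2+t^{-1}\|\nabla^2a^t\|_2+t\|\partial_ta^t\|_2\lesssim t^{-\delta/2}.
$$

Sobolev embedding and $a(0)=0$ give $|a|\lesssim|y|^{\delta-3/2}$, so $|y|^{-\delta}|a|^{5/3}\in L^2$. As in Step 5,

$$
\big\|m|a|^{5/3}\big\|_2\lesssim t^{-\delta/2},\qquad\big\|m|a|^{5/3}\big\|_6\lesssim\big\|m|y|^{\delta-3/2}\big\|_6\lesssim t^{(1-\delta)/2}.
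$$

The first bound also holds for $a^t$, because $|a^t|^{5/3}\lesssim|a|^{5/3}+|a^t-a|$.

Form $u_p^*$ and $V^*$ from $a^t$ instead of $a$, and put $\tilde V=u_p^*+V^*-u_p$. By (12), the time dependence of $a^t$ adds only $O(\ell^2|\partial_ta^t|)$ to (11). By (12) and (13), $\|F(u_p^*)-F(u_p)\|_2\lesssim t^{-1}\ell^2\|a^t-a\|_2$. Thus (7) yields

$$
\|L(u_p+\tilde V)-F(u_p)\|_2\lesssim t^{-1-\delta/2}\ell^2.
$$

Also $\tilde V=[Q]$ with $|Q|\lesssim\ell^2|a^t-a|+m|a|^{5/3}$. By (9) and $\dot H^1\subset L^6$, we get $\|\tilde V\|_{S(t)}\lesssim t^{-\delta/2}\ell^2$. Since $\delta/2>3/4$, Section 4 applies with $\tilde V$ in place of $V$ and $\sigma=Mt^{-\delta/2}\log^2t$. ∎

### 5.2. The second theorem of [7]

For $n\ne0$, let $F_n(re^{i\alpha})=r^{5/3}e^{in\alpha}$ and $\phi_n=F_n(w)$. Define a unitary operator $J_n$ by $\widehat{J_nf}(\xi)=(i/n)^{3/2}f(\xi/n)$, with the principal branch. The candidates for a second asymptotic profile in [7] are

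$$
\mathcal V=\sum_{n\ne0,1}g_n\,U(t/n)J_n\psi_n,\qquad\psi_n=\frac{\phi_n}{2\,(i-n(n-1)t|y|^2)},
$$

$$
v_p=\sum_{n\ne0,1}g_n\,A_nF_n(u_p),\qquad A_n=t\Big(i+\frac{n-1}n\,t\Delta\Big)^{-1}.
$$

Theorem 1.3 of [7] states that $\|u-u_p-\mathcal V\|_{S(t)}$, $\|\mathcal V(t)\|_2$ and $\|\mathcal V-v_p\|_{L^2(t,\infty;L^6)}$ are $O(t^{-b})$ for $b<\delta/2$. These bounds follow from (2) and the next result. It also answers the question raised in [7, Remark 1.4]: the first bound remains true with $\mathcal V$ omitted.

**Proposition 6.** *Under the hypotheses of Theorem 1, if $\sum|n||g_n|<\infty$, then*

$$
\|\mathcal V\|_{S(t)}\lesssim t^{-1},\qquad\|\mathcal V-v_p\|_{L^2(t,\infty;L^6)}\lesssim t^{-1}\ell^2.
$$

*Proof.* We have $|\psi_n|\le n^{-2}t^{-1}|y|^{-2}|a|^{5/3}$ and $t|\partial_t\psi_n|\lesssim|n||\psi_n|$. Write $\psi_n(\tau)=-\int_\tau^\infty\partial_s\psi_n\,ds$. Minkowski's inequality and the homogeneous Strichartz estimate, with time rescaled by $n$, give

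$$
\|U(\cdot/n)J_n\psi_n\|_{S(t)}\lesssim|n|^{1/2}\int_t^\infty\|\partial_s\psi_n\|_2\,ds\lesssim|n|^{-1/2}t^{-1}.
$$

Summing over $n$ proves the first bound.

For $n\neq0$, the explicit kernel of $U$ gives

$$
U(t/n)J_nf=\big[e^{in\theta}\,e^{-i\Delta/(4nt)}f\big].
$$

Steps 3 and 4 with $h(\alpha)=e^{in\alpha}$, together with Lemma 2, give $\|\Delta\phi_n\|_2\lesssim n^2\ell^2$. Since $F_n(u_p)=\frac1{2t}[e^{in\theta}\phi_n]$, we obtain

$$
\Big\|F_n(u_p)-\frac1{2t}U(t/n)J_n\phi_n\Big\|_2\le\frac{\|\Delta\phi_n\|_2}{8|n|t^2}\lesssim|n|\,t^{-2}\ell^2. \tag{14}
$$

For $n\ne0,1$, the operator $A_n$ maps $\frac1{2t}U(t/n)J_n\phi_n$ to $U(t/n)J_n\psi_n$. Uniformly in these $n$, we have $\|A_nf\|_6\lesssim\|\nabla A_nf\|_2\lesssim t^{1/2}\|f\|_2$. Hence $\|\mathcal V(t)-v_p(t)\|_6\lesssim t^{-3/2}\ell^2\sum|n||g_n|$, which proves the second bound. ∎

### 5.3. Both corrections to the printed statement are necessary

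Take $F=F_n$ with $n\in\{1,2\}$, and a Schwartz function $a$ with $\|a\|_\infty\le\varepsilon_0$. Use the printed constant $\mu=g_1$, so $\mu=1$ for $n=1$ and $\mu=0$ for $n=2$. Lemma 4 and (14) hold for any real $\mu$ and do not require $a(0)=0$.

By (10), $Lu_p=2\mu F_1(u_p)+O_{L^2}(t^{-2}\ell^2)$. Suppose a solution satisfies $\|u-u_p\|_2=O(t^{-b})$ with $3/4<b<1$. By Lemma 4, $v=u-u_p-\mathcal I(F(u)-F(u_p))$ is also $O(t^{-b})$ in $L^2$, and

$$
Lv=F(u_p)-Lu_p=(-1)^nF_n(u_p)+O_{L^2}(t^{-2}\ell^2).
$$

Duhamel's formula on $[t,2t]$ and (14) then give

$$
\Big\|\int_t^{2t}e^{in(n-1)s|y|^2}\phi_n(s,y)\,\frac{ds}s\Big\|_{L^2_y}=O(t^{-b}). \tag{15}
$$

The integrand has modulus $|a|^{5/3}/s$.

- If $n=1$, its argument varies by at most $\log2$ on $[t,2t]$, for every $y$. So for $a\not\equiv0$ the left side of (15) is bounded below by a positive constant, a contradiction. The statement with $\mu=g_1$ is therefore false.
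- If $n=2$, its argument varies by at most $1$ when $|y|^2\le1/(2t)$. So if $a(0)\ne0$, the left side is at least $ct^{-3/4}$ for large $t$, again a contradiction. The condition $a(0)=0$ therefore cannot be dropped, and $\dot H^{-\delta}$ cannot be replaced by $H^{-\delta}$.
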